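\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\bf A Verlinde formula for tridiagonal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a tridiagonal pair over $\C$ whose base $q$ is not a root of unity, with eigenspaces $\{V_i\}_{i=0}^d$ and $\{V^*_i\}_{i=0}^d$ in standard order. We find the dimension of $(V_i+\cdots+V_j)\cap(V^*_r+\cdots+V^*_s)$ for all $i,j,r,s$. It is a fusion number for $\mathfrak{sl}_2$ at level $j-i+s-r$. The formula holds for every such pair, and involves the pair only through its shape. We deduce a sharp uncertainty principle. We also consider the space of maps that are tridiagonal for both members of the pair. For a Leonard pair this is the five-dimensional space behind the classification of the Leonard triples of QRacah type. We compute its dimension for generic pairs of every shape coming from the quantum loop algebra. For the binomial shape the answer is $4\cdot 3^{d-1}$.
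\end{abstract}

\section{Tridiagonal pairs and tridiagonal systems}

All vector spaces below are finite-dimensional over $\C$. We fix a nonzero $q\in\C$ that is not a root of unity. We write $\{n\}=q^n-q^{-n}$ and $[n]=\{n\}/\{1\}$, and we write $\qb nk$ for the binomial coefficient built from $[n]$.

\begin{defn}(\cite{ITT}).
A {\it tridiagonal pair} on $V\neq0$ is a pair of diagonalizable maps $A,A^*\in{\rm End}(V)$ that satisfies (i), (ii) below.
\begin{enumerate}
\item[(i)] The eigenspaces $\{V_i\}$ of $A$ and $\{V_i^*\}$ of $A^*$ can be ordered so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ and $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(ii)] The only subspaces invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
The pair together with two such orderings is a {\it tridiagonal system}.
\end{defn}

By \cite{ITT} both families can be indexed by $0,1,\ldots,d$, and $V_i,V_i^*$ have a common dimension $\rho_i$. The sequence $\{\rho_i\}$ is the {\it shape}. The Leonard pairs are the case in which every $\rho_i=1$. A tridiagonal system $\Phi$ has eight {\it relatives}, obtained by reversing orderings and by exchanging $A$ with $A^*$.

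We say that $\Phi$ has {\it base $q$} whenever, after adding scalars to $A$ and $A^*$, the eigenvalues on $V_i$ and $V_i^*$ are
\begin{equation}\label{eig}
\theta_i=\alpha_+q^{2i-d}+\alpha_-q^{d-2i},\qquad \theta_i^*=\beta_+q^{2i-d}+\beta_-q^{d-2i}.
\end{equation}
This is Type I of \cite{IT}. It contains the QRacah type, for which $\alpha_\pm,\beta_\pm$ are all nonzero. From now on every tridiagonal system has base $q$ and satisfies (\ref{eig}).

\begin{lem}\label{split}{\rm(\cite[Sections 4, 6]{ITT}).}
Put $U_i=(V_0^*+\cdots+V_i^*)\cap(V_i+\cdots+V_d)$. Then $V=\bigoplus_i U_i$, and
\[
U_0+\cdots+U_i=V_0^*+\cdots+V_i^*,\qquad U_i+\cdots+U_d=V_i+\cdots+V_d .
\]
Let $R$ and $L$ act on $U_i$ as $A-\theta_iI$ and $A^*-\theta_i^*I$. Then $RU_i\subseteq U_{i+1}$ and $LU_i\subseteq U_{i-1}$. For $i\le d/2$ the maps $R^{d-2i}:U_i\to U_{d-i}$ and $L^{d-2i}:U_{d-i}\to U_i$ are bijections.
\end{lem}

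\begin{lem}\label{shape}{\rm(\cite[Section 1.4]{IT}).}
There are positive integers $d_1,\ldots,d_N$ such that $\sum_i\rho_it^i=\prod_{k}(1+t+\cdots+t^{d_k})$.
\end{lem}

The $d_k$ are unique up to order. We call them the {\it lengths} of $\Phi$.

\section{The four flags of a tridiagonal pair}

Each eigenspace decomposition gives two flags, one from each end. For $0\le i\le j\le d$ and $0\le r\le s\le d$ define
\[
Y=Y(i,j;r,s)=(V_i+\cdots+V_j)\cap(V_r^*+\cdots+V_s^*).
\]
This is an intersection of one member from each of the four flags. In this section we state a formula for its dimension.

\begin{defn}(\cite{Ver}).
Define polynomials $\chi_n$ by $\chi_{-1}=0$, $\chi_0=1$ and $x\chi_n=\chi_{n+1}+\chi_{n-1}$. For $\ell\ge0$ the {\it fusion ring of level $\ell$} is $\mathbb Z[x]/(\chi_{\ell+1})$. It has the basis $\chi_0,\ldots,\chi_\ell$. For $0\le n_1,\ldots,n_p\le\ell$ the {\it fusion number} $\mathcal N_\ell(n_1,\ldots,n_p)$ is the coefficient of $\chi_0$ in $\chi_{n_1}\cdots\chi_{n_p}$. It is $0$ by convention when some argument lies outside $[0,\ell]$.
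\end{defn}

We recall that $\chi_\ell\chi_n=\chi_{\ell-n}$ in this ring. Also $\chi_m\chi_n$ is the sum of the $\chi_k$ with $k\equiv m+n\pmod 2$ and $|m-n|\le k\le\min(m+n,2\ell-m-n)$. For arguments in $[0,\ell]$ the Verlinde formula reads
\begin{equation}\label{ver}
\mathcal N_\ell(n_1,\ldots,n_p)=\frac2{\ell+2}\sum_{k=1}^{\ell+1}\sin^2\varphi_k\prod_{h=1}^p\frac{\sin (n_h+1)\varphi_k}{\sin\varphi_k},\qquad\varphi_k=\frac{k\pi}{\ell+2}.
\end{equation}

\begin{thm}\label{main}
Let $\Phi$ be any tridiagonal system of base $q$, with lengths $d_1,\ldots,d_N$. Put $\ell=(j-i)+(s-r)$. Then
\[
\dim Y(i,j;r,s)=\mathcal N_\ell(d_1,\ldots,d_N,\ j-i,\ s-i,\ j+s-d).
\]
\end{thm}

Lemma~\ref{split} describes the relative position of two of the flags. For the position of three flags see Nomura \cite{Nom} and Bockting-Conrad \cite{BC}. Four subspaces have continuous invariants, so one might expect $\dim Y$ to jump at special values of the parameters of $\Phi$. Theorem~\ref{main} says that it never does. Nor is $\dim Y$ in general the value expected for subspaces in general position. For example, if every $d_k=1$ and $d=2m$, then $V_m\cap(V_m^*+V_{m+1}^*)$ has dimension one for all $m\geq1$.

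The closest earlier results known to us are these. For pairs of Krawtchouk type, where $q=1$, the space $Y$ is a linear system on $(\mathbb P^1)^N$ with four multiple points. Such systems belong to the Cox ring studied by Castravet and Tevelev \cite{CT}, whose Hilbert function Sturmfels and Xu \cite{SX} connected with the Verlinde formula. This suggested the form of Theorem~\ref{main}, but we do not use it. Quantum conformal blocks, and their invariance under the quantum Knizhnik--Zamolodchikov equations, appear in \cite{FR,MV}. In Section 7 we compose two reflections to get a shift. That idea comes from Cherednik's boundary version of these equations \cite{Che}.

We call $j-i$, $s-i$, $j+s-d$ the {\it labels} of $Y$, and $\ell$ its {\it level}.

\begin{lem}\label{sym}
The right-hand side in Theorem~\ref{main} is unchanged when the space $Y$ is described in terms of a relative of $\Phi$. If a label lies outside $[0,\ell]$, then $Y=0$.
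\end{lem}
\begin{proof}
Put $(m_1,m_2,m_3,m_4)=(i,d-j,d-s,r)$ and $\lambda_{gh}=d-m_g-m_h$. The labels are $\lambda_{12},\lambda_{13},\lambda_{23}$, and $\lambda_{12}+\lambda_{34}=\lambda_{13}+\lambda_{24}=\lambda_{14}+\lambda_{23}=\ell$. Passing to a relative permutes the $m_g$. The fusion number is symmetric in $m_1,m_2,m_3$. Exchanging $m_3$ with $m_4$ turns the last two labels into $\ell-\lambda_{23}$ and $\ell-\lambda_{13}$. This has no effect, because $\chi_\ell^2=1$.

If a label lies outside $[0,\ell]$, then $\lambda_{gh}<0$ for some $g\in\{1,2\}$ and $h\in\{3,4\}$. After passing to a relative we have $s<i$. Now $Y=0$ by Lemma~\ref{split}.
\end{proof}

\section{Points, strings and modules}

In this section we set up a construction of Ito and Terwilliger in a form that covers all the cases of (\ref{eig}) at once.

Fix $\sigma=(\sigma_+,\sigma_-)\in\C^2$ with $\sigma_-\ne0$. A {\it point} is a pair $z=(z_+,z_-)$ with $z_+z_-=\sigma_+\sigma_-$. For $c\ne0$ write
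\[
cz=(cz_+,c^{-1}z_-),\qquad \bar z=(z_-,z_+),\qquad \tr z=z_++z_- .
\]
Note that $\tr z=\tr z'$ if and only if $z'\in\{z,\bar z\}$. The {\it orbit} of a nonzero point $z$ is $q^{2\mathbb Z}z$. We say that $q^{2k}z$ lies {\it above} $z$, and $z$ {\it below} $q^{2k}z$, when $k\ge1$. The bar reverses this order.

\begin{defn}
The {\it string} $S(n,z)$ consists of $q^{n-1}z,q^{n-3}z,\ldots,q^{1-n}z$. It has {\it length} $n$ and {\it top} $q^{n-1}z$. Two strings of nonzero points are {\it linked} whenever their union is a string larger than each of them. Two nonempty strings at the point $0$ also count as linked. Strings $S,T$ are {\it compatible} whenever $S$ is linked to neither $T$ nor $\bar T$.
\end{defn}

By a {\it module} we mean a graded vector space $M=\bigoplus_{h\in\mathbb Z}M_h$ with maps $R,L$ of degrees $2,-2$. The trivial module $\C$ lies in degree $0$. The {\it transpose} $M^{\rm t}$ is the dual space, with $M_h^*$ in degree $h$ and with the maps $L^{\rm t},R^{\rm t}$.

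\begin{defn}\label{tensor}
Given a point $z$, choose scalars $x_\pm,y_\pm$ with
\[
x_+y_+=\sigma_+,\qquad x_-y_-=\sigma_-,\qquad x_+y_-=z_+,\qquad x_-y_+=z_- .
\]
For a module $M$ and $n\ge0$ let $M[n,z]=\bigoplus_{k=0}^nM\otimes w_k$, where $w_k$ has degree $2k-n$. For $v\in M_h$ put
\begin{align*}
R(v\otimes w_{k-1})&=Rv\otimes w_{k-1}+(x_+q^h-x_-q^{n+1-2k-h})\,v\otimes w_k,\\
L(v\otimes w_k)&=Lv\otimes w_k+\{k\}\{n+1-k\}(y_-q^{-h}-y_+q^{h+2k-1-n})\,v\otimes w_{k-1},
\end{align*}
where $w_{-1}=w_{n+1}=0$.
\end{defn}

The isomorphism class of $M[n,z]$ does not depend on the choice of $x_\pm,y_\pm$. The {\it standard choice} is $x_+=z_+$, $x_-=\sigma_-$, $y_+=z_-/\sigma_-$, $y_-=1$. Rescaling the $w_k$ shows that
\begin{equation}\label{transp}
M[n,z]^{\rm t}\cong M^{\rm t}[n,\bar z].
\end{equation}
For $\sigma=(ab,a^{-1}b^{-1})$ and $z=(c,c^{-1})$, the eigenvalues of $LR$ on $\C[d,z]$ give the first split sequence of the Leonard system with parameters $(a,b,c;q)$ in \cite{Hua}.

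\begin{lem}\label{comm}
Let $z,z'$ be nonzero points such that $S(n,z)$ and $S(m,z')$ are not linked. Then $M[n,z][m,z']\cong M[m,z'][n,z]$ for every module $M$.
\end{lem}
\begin{proof}
Make the standard choices, and let $W$ be the span of the $w_k\otimes w_l$. There are maps $E_\pm,F_\pm$ on $W$, independent of $M$, such that on $M_h\otimes W$
\[
R=R\otimes1+q^hE_+-q^{-h}E_-,\qquad L=L\otimes1+q^{-h}F_--q^hF_+ .
\]
It is enough to find a graded isomorphism that intertwines these four maps for the two orders of the factors.

Suppose $z_+z'_+\neq0$. Then the four maps are fixed multiples of the generators $e_0^+,e_1^-k_1,e_0^-k_0,e_1^+$ of the quantum loop algebra of $\mathfrak{sl}_2$, acting on a tensor product of two evaluation modules \cite[Section 1.4]{IT}. The strings are in general position, so the isomorphism exists by \cite[Section 4]{CP}. If $z_-z'_-\ne0$, use (\ref{transp}).

In the remaining case we may assume $z_-=z'_+=0$. The four maps are polynomial in $(z,z')$. The quadric $z_+z_-=z'_+z'_-$ is irreducible, and a nonzero graded intertwiner exists on a dense subset of it. Hence one exists at each of its points. So it suffices to show that $W$ is irreducible under the four maps. Here $E_+$ only raises the first index and $F_+$ only lowers the second. Thus a nonzero invariant subspace contains $w_n\otimes w_0$. Applying $F_-$ gives every $w_k\otimes w_0$, and applying $E_-$ then gives all of $W$.
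\end{proof}

\section{The split module of a tridiagonal system}

In this section we recall the classification of \cite{IT}.

\begin{defn}
A module is {\it simple of type $\sigma$} whenever it is irreducible, its degrees are $-d,2-d,\ldots,d$ for some $d$, and both it and its transpose satisfy
\[
R^3L-[3]R^2LR+[3]RLR^2-LR^3=-\{1\}\{2\}\{3\}(\sigma_+q^{2h+4}-\sigma_-q^{-2h-4})R^2
\]
in each degree $h$. We call $d$ its {\it diameter}.
\end{defn}

For such a module $\dim M_{-d}=1$ by \cite{IT}. Let $\zeta_i$ be the eigenvalue of $L^iR^i$ on $M_{-d}$. The {\it Drinfel'd polynomial} $P_M(x)$ is the monic scalar multiple of
\[
\sum_{i=0}^d\zeta_i\prod_{k=i+1}^d\{k\}^2(\sigma_+q^{2k-2d}+\sigma_-q^{2d-2k}-x).
\]
We write $\Omega(M)$ for the set of points $z$ with $P_M(\tr z)=0$.

The {\it split module} of a tridiagonal system $\Phi$ is $V$, with $U_i$ in degree $2i-d$ and with $R,L$ from Lemma~\ref{split}. The {\it points of $\Phi$} are
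\[
\sigma=(\alpha_+\beta_+,\alpha_-\beta_-),\qquad\tau=(\alpha_+\beta_-,\alpha_-\beta_+).
\]
For $d\ge1$ they are not both zero. Passing to relatives lets us exchange $\sigma$ with $\tau$, and apply the bar to either one.

\begin{prop}\label{IT}{\rm(\cite[Sections 1.2--1.4 and 5]{IT}, \cite{ITD}).} Assume $\sigma_-\ne0$.
\begin{enumerate}
\item[{\rm(i)}] A simple module of type $\sigma$ is determined up to isomorphism by its Drinfel'd polynomial.
\item[{\rm(ii)}] Suppose the strings $S(n_k,z_k)$ are pairwise compatible and contain neither $\sigma$ nor $\bar\sigma$. Then $\C[n_1,z_1]\cdots[n_N,z_N]$ is simple of type $\sigma$. The roots of its Drinfel'd polynomial are the $\tr\omega$, where $\omega$ runs through the strings. Every simple module of type $\sigma$ arises in this way.
\item[{\rm(iii)}] The split module $M$ of a tridiagonal system with points $\sigma,\tau$ is simple of type $\sigma$, and $\tau\notin\Omega(M)$.
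\item[{\rm(iv)}] Let $M$ be simple of type $\sigma$. For all $\tau_+$ outside a countable set, $M$ is the split module of a tridiagonal system with points $\sigma$ and $\tau=(\tau_+,\sigma_+\sigma_-/\tau_+)$.
\end{enumerate}
\end{prop}

We explain how to read this in the cited papers. After rescaling $R$ we have $\sigma=(\varepsilon^*s^2,s^{-2})$ with $\varepsilon^*\in\{0,1\}$. The factor $[n,z]$ with $z=(-a,-\varepsilon^*a^{-1})$ is then the evaluation module $V(n,a)$ of \cite{IT}. Part (iii) uses the relations of \cite[Section 12]{ITT}, the fact that $\zeta_d\ne0$, and the invariance of the Drinfel'd polynomial under passing to relatives \cite{ITD}.

When $\sigma_+=0$, the paper \cite{IT} lists only points with $z_-=0$, and puts a string at $0$ first. The general form of (ii) follows. Indeed $M^{\rm t}\cong M$ for simple $M$, by (i). So the product formula of \cite{IT} for the Drinfel'd polynomial of $M[n,z]$ extends to every point $z$, by continuity and (\ref{transp}). The composition factor of $M[n,z]$ that contains the lowest degree has this polynomial. By (i) and the listed cases of (ii), it has full dimension.

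By (i) and (ii), we may reorder the strings of a simple module and replace any $z_k$ by $\bar z_k$. For a split module the $n_k$ are the lengths of $\Phi$.

\section{The space $Z(M;b)$}

In Sections 5--8 we fix integers $0\le a\le\ell$. For a module $M$ and an integer $b$ define
\[
Z(M;b)=\{v\in M_{b-a}\;:\;R^{a+1}v=0,\ L^{\ell-a+1}v=0\}.
\]
Our next goal is to describe this space for $M[n,z]$ in terms of $M$.

\begin{defn}
For scalars $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_n$ let $\Sigma_n(M;b;\xi,\eta)$ be the space of sequences $(v_0,\ldots,v_n)$ with $v_l\in M_{b-a+n-2l}$ such that, for $0\le k\le n$,
\begin{align}
\sum_{l\le k}\qb{a+1}{k-l}\xi_{l+1}\cdots\xi_k\,R^{a+1-k+l}v_l&=0,\label{eR}\\
\sum_{l\ge k}\qb{\ell-a+1}{l-k}\eta_{k+1}\cdots\eta_l\,L^{\ell-a+1+k-l}v_l&=0.\label{eL}
\end{align}
\end{defn}

Rescaling the $v_l$ replaces $(\xi_k,\eta_k)$ by $(c_k\xi_k,c_k^{-1}\eta_k)$ for arbitrary nonzero $c_k$. In particular, if no product $\xi_k\eta_k$ is zero, then $\dim\Sigma_n$ depends on $\xi,\eta$ only through these products.

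\begin{lem}\label{normal}
We have $Z(M[n,z];b)\cong\Sigma_n(M;b;\xi,\eta)$, where
\begin{align*}
\xi_k&=q^{1-k}(x_+q^{b+n+1-k}-x_-q^{k-b-2}),\\
\eta_k&=\{k\}\{n+1-k\}\,q^k(y_-q^{\ell-b-n+k}-y_+q^{b-\ell-k-1}).
\end{align*}
With $\gamma_k=2b-\ell+n+1-2k$, these scalars satisfy
\begin{equation}\label{prod}
\xi_k\eta_k=\{k\}\{n+1-k\}\big(\tr(q^{\ell+2}z)-\tr(q^{\gamma_k}\sigma)\big).
\end{equation}
\end{lem}
\begin{proof}
Put $\langle c\rangle=x_+q^c-x_-q^{n-1-c}$ and $\langle c\rangle'=y_-q^{-c}-y_+q^{c-n-1}$. The $q$-Pascal rules give
\[
\qb pe\langle c-e\rangle+\qb p{e-1}\langle c+p+1-e\rangle=\qb{p+1}e\langle c\rangle,
\]
and the same identity with the shifts reversed for $\langle\ \rangle'$. By induction on $p$, for $v\in M_h$,
\begin{align*}
R^p(v\otimes w_l)&=\sum_e\qb pe\prod_{k=l+1}^{l+e}q^{1-k}\langle h+2l+p-k\rangle\;R^{p-e}v\otimes w_{l+e},\\
L^p(v\otimes w_l)&=\sum_e\qb pe\prod_{k=l-e+1}^{l}\{k\}\{n+1-k\}q^{k}\langle h+2l-p+1-k\rangle'\;L^{p-e}v\otimes w_{l-e}.
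\end{align*}
Apply these formulas to $\sum_lv_l\otimes w_l$. In every term $h+2l=b-a+n$, so we obtain (\ref{eR}) and (\ref{eL}). Multiplying out gives (\ref{prod}).
\end{proof}

\begin{cor}\label{refl}
If the right-hand side of {\rm(\ref{prod})} is nonzero for $1\le k\le n$, then
\[
\dim Z(M[n,z];b)=\dim Z(M[n,q^{-2\ell-4}\bar z];b).
\]
\end{cor}
\begin{proof}
The substitution $z\mapsto q^{-2\ell-4}\bar z$ preserves $\tr(q^{\ell+2}z)$.
\end{proof}

\section{The space $Y$ in terms of $Z$}

In this section we identify $Y$ with a space $Z$ for a module that has one more string.

\begin{prop}\label{absorb}
Let $\Phi$ have points $\sigma,\tau$ with $\sigma_-\ne0$, and split module $M$. Let $Y=Y(i,j;r,s)$ have level $\ell$ and labels $a=j-i$, $n=s-i\ge0$, $b=j+s-d$. Then
\[
Y\cong Z\big(M[n,q^{-n-1}\tau];b\big).
\]
\end{prop}
\begin{proof}
Define $\theta_\nu$ by (\ref{eig}) for all $\nu\in\frac12\mathbb Z$, and put $f_{i,j}(x)=(x-\theta_i)(x-\theta_{i+1})\cdots(x-\theta_j)$. Define $f^*_{r,s}$ similarly. By Lemma~\ref{split}, $Y$ consists of the vectors $v=\sum_{l=0}^nv_l$ with $v_l\in U_{s-l}$ such that $f_{i,j}(A)v=0$ and $f^*_{r,s}(A^*)v=0$.

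On $U_\nu$ we have $f(A)=\sum_ef[\theta_\nu,\ldots,\theta_{\nu+e}]R^e$ for any polynomial $f$, where the brackets denote divided differences. The Askey--Wilson difference rule says that
\[
f_{i,j}(\theta_{\nu+1/2})-f_{i,j}(\theta_{\nu-1/2})=[j-i+1](\theta_{\nu+1/2}-\theta_{\nu-1/2})f_{i+1/2,\,j-1/2}(\theta_\nu).
\]
By induction on $e$ it gives
\[
f_{i,j}[\theta_\nu,\ldots,\theta_{\nu+e}]=\qb{a+1}e f_{i+e/2,\,j-e/2}(\theta_{\nu+e/2}).
\]
Both sides are polynomial in $\alpha_\pm$, so repeated nodes do no harm. Take $\nu=s-l$ and $e=a+1-k+l$, and use $\theta_\mu-\theta_\nu=\{\mu-\nu\}(\alpha_+q^{\mu+\nu-d}-\alpha_-q^{d-\mu-\nu})$. We find that the component of $f_{i,j}(A)v$ in $U_{s+a+1-k}$ is the left-hand side of (\ref{eR}), with
\[
\xi'_k=\{n+1-k\}(\alpha_+q^{b+1-k}-\alpha_-q^{k-b-1})
\]
in place of $\xi_k$. The components with $k>n$ vanish, because $\xi'_{n+1}=0$. In the same way $f^*_{r,s}(A^*)v=0$ is equivalent to (\ref{eL}), with
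\[
\eta'_k=\{k\}(\beta_-q^{\ell-b-n+k}-\beta_+q^{b-\ell+n-k}).
\]
Now take $x_+=\alpha_+q^{-n}$, $x_-=\alpha_-q$, $y_+=\beta_+q^n$, $y_-=\beta_-q^{-1}$ in Lemma~\ref{normal}. Then $z=q^{-n-1}\tau$. Moreover $\xi'_k=c_k\xi_k$ and $\eta'_k=c_k^{-1}\eta_k$, where $c_k=q^{k-1}\{n+1-k\}\ne0$.
\end{proof}

The new string consists of $q^{-2}\tau,q^{-4}\tau,\ldots,q^{-2n}\tau$. It may be linked to strings of $M$, so the new module need not be simple.

\section{Moving a string}

In this section we show that an outermost string can be replaced by a generic one. Assume $0\le b\le\ell$.

\begin{defn}
Let $M'$ and $M'[n,z]$ be simple of type $\sigma$, with $n\ge1$ and $z\ne0$. We call $S(n,z)$ {\it exposed} whenever no point of $\Omega(M')\cup\{\sigma,\bar\sigma\}$ lies above its top.
\end{defn}

\begin{lem}\label{move}
Let $S=S(n,z)$ be exposed, with $n\le\ell+1$.
\begin{enumerate}
\item[{\rm(i)}] The dimension of $Z(M'[n,cz];b)$ at $c=1$ equals its value for all but finitely many $c$.
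\item[{\rm(ii)}] Let $0\le m\le\ell$. Let $\tau$ be a nonzero point such that neither $\tau$ nor $\bar\tau$ lies in $S$ or above its top. Then the same holds for $Z(M'[n,cz][m,q^{-m-1}\tau];b)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $p=q^{2\ell+4}$. Since $n\le\ell+1$, the string $pS$ lies above $S$, with at least one point between them. So $pS$ is compatible with the strings of $M'$ and avoids $\sigma,\bar\sigma$. Hence $M'[n,pz]$ is simple, and $pS$ satisfies the same hypotheses as $S$. It suffices to show that the dimensions for $z$ and $pz$ agree. For then the dimension is constant on the infinite set $c=1,p,p^2,\ldots$, and being the nullity of a matrix of Laurent polynomials in $c$, it is constant off a finite set.

The expression (\ref{prod}) vanishes only if
\[
\sigma=q^{2(\ell-b+1)}q^{2k-n-1}z\qquad\text{or}\qquad\bar\sigma=q^{2(b+1)}q^{n+1-2k}z .
\]
Then $\sigma$ or $\bar\sigma$ would lie above a point of $S$, hence in $S$ or above its top. This is excluded, so Corollary~\ref{refl} applies. Also $M'[n,p^{-1}\bar z]\cong M'[n,pz]$ by Proposition~\ref{IT}. This proves (i).

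For (ii) put $z'=q^{-m-1}\tau$ and $B=S(m,z')$. If $S$ is in the orbit of $\tau$, then it lies above $\tau$, while $B$ lies below $\tau$. If $\bar S$ is in the orbit of $\tau$, then it lies below $\tau$. In that case $p^{-1}\bar S$ lies below $q^{-2\ell-4}\tau$, while no point of $B$ lies below $q^{-2\ell}\tau$. So $B$ is linked to neither $S$ nor $p^{-1}\bar S$. By Lemma~\ref{comm} and Corollary~\ref{refl}, $\dim Z$ is the same for the modules
\[
M'[n,z][m,z'],\quad M'[m,z'][n,z],\quad M'[m,z'][n,p^{-1}\bar z],\quad M'[n,p^{-1}\bar z][m,z'].
\]
The last one is isomorphic to $M'[n,pz][m,z']$.
\end{proof}

Each orbit is countable. We can therefore choose $c$ in Lemma~\ref{move} so that $cS$ and its bar avoid any given finite set of orbits. We call this {\it removing $S$ to a new orbit}. It preserves simplicity, the lengths of the strings, and $\dim Z$.

\begin{prop}\label{reduce}
In the setting of Proposition~\ref{absorb}, assume that the labels lie in $[0,\ell]$ and that the lengths $d_k$ are at most $\ell+1$. Assume also that either $\tau=0$, or none of $\sigma,\bar\sigma,\tau$ lies above $\bar\tau$. Then $\dim Y=\dim Z(\tilde M;b)$ for some simple module $\tilde M$ of type $\sigma$ whose strings have lengths $d_1,\ldots,d_N,n$.
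\end{prop}
\begin{proof}
Recall that $\tau\notin\Omega(M)$. If $\tau=0$, then $M$ has no string at $0$, and $\tilde M=M[n,0]$ is simple.

Let $\tau\ne0$. If some point of $\Omega(M)$ lies above $\bar\tau$, take the highest one. After applying a bar if necessary, it is the top of a string of $M$. This string lies wholly above $\bar\tau$. So it is exposed and satisfies the hypothesis of Lemma~\ref{move}(ii). Remove it to a new orbit, and repeat.

After finitely many steps we have a simple module $M_1$ with $\dim Y=\dim Z(M_1[n,q^{-n-1}\tau];b)$, such that $\Omega(M_1)$ has no point above $\bar\tau$. Then no point of $\Omega(M_1)\cup\{\sigma,\bar\sigma\}$ lies below $\tau$, and $\tau\notin\Omega(M_1)$. Hence $\tilde M=M_1[n,q^{-n-1}\tau]$ is simple by Proposition~\ref{IT}(ii).
\end{proof}

\section{The fusion rule}

In this section we compute $\dim Z$ when $\sigma$ is in general position.

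\begin{prop}\label{fusion}
Assume that $\sigma$ and $\bar\sigma$ lie in different orbits. Let $M$ be simple of type $\sigma$, with strings of lengths $n_1,\ldots,n_N\le\ell+1$. Then for $-1\le b\le\ell+1$,
\[
\dim Z(M;b)=\mathcal N_\ell(n_1,\ldots,n_N,a,b).
\]
\end{prop}
\begin{proof}
For $b=-1$ and $b=\ell+1$ we have $Z(M;b)=0$, by Proposition~\ref{IT}(iv) and the bijections in Lemma~\ref{split}. Assume $0\le b\le\ell$. We use induction on the diameter of $M$.

Suppose that $M$ has no string of nonzero points, so that $M=\C[n,0]$ with $n\ge0$. Then $Z(M;b)$ has dimension one if $a+b\equiv n\pmod2$ and $|a-b|\le n\le\min(a+b,2\ell-a-b)$. Otherwise it is zero. This agrees with $\mathcal N_\ell(n,a,b)$.

Now suppose that $M$ has a string of nonzero points. A point of $\Omega(M)$ in the orbit of $\sigma$ or $\bar\sigma$ lies, after a possible bar, above $\sigma$ or $\bar\sigma$. Working from the top down, we remove all the strings in these two orbits to new orbits. Next we choose a string that contains the highest point of $\Omega(M)$ in some orbit, and write $M=M'[n,z]$. This string is exposed, and $\Omega(M')$ misses the orbits of $\sigma$ and $\bar\sigma$. Put
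\[
\phi_k(t)=\{k\}\{n+1-k\}\big(t-\tr(q^{\gamma_k}\sigma)\big).
\]
Let $\delta$ be the dimension of $\Sigma_n(M';b;\xi,\eta)$ when $\xi_k\eta_k=\phi_k(t)$ and $t$ is generic. By Lemmas~\ref{normal} and \ref{move}(i),
\begin{equation}\label{delta}
\dim Z(M'[n,z'];b)=\delta\quad\text{whenever $S(n,z')$ or its bar is exposed.}
\end{equation}
In particular $\dim Z(M;b)=\delta$.

{\it Step 1: two special points.} Since $n\le\ell+1$, there is an integer $i$ with $1\le i\le n$, $i\le b+1$ and $n-i\le\ell-b$. Put
\[
t_0=\tr(q^{\gamma_i}\sigma),\qquad z_{\rm I}=q^{\gamma_i-\ell-2}\sigma,\qquad z_{\rm II}=q^{-\gamma_i-\ell-2}\bar\sigma .
\]
The top of $S(n,z_{\rm I})$ is $q^{2(b-\ell+n-i-1)}\sigma$, which lies below $\sigma$. The top of $S(n,z_{\rm II})$ is $q^{2(i-b-2)}\bar\sigma$, which lies below $\bar\sigma$. So the bars of both strings are exposed, and (\ref{delta}) applies to them.

At both points $\xi_k\eta_k=\phi_k(t_0)$. This is nonzero for $k\ne i$, because $\sigma,\bar\sigma$ lie in different orbits. With the standard choice, Lemma~\ref{normal} shows that $\eta_i=0$ only at $z_{\rm I}$, and $\xi_i=0$ only at $z_{\rm II}$. These two points are distinct.

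{\it Step 2: splitting the system.} Take $\xi_k=1$ and $\eta_k=\phi_k(t)$ for $k\ne i$. Put $v'=(v_0,\ldots,v_{i-1})$ and $v''=(v_i,\ldots,v_n)$. The equations (\ref{eR}), (\ref{eL}) for $k<i$ and for $k\ge i$ take the form
\[
Fv'+\eta_iGv''=0,\qquad \xi_iG'v'+F'v''=0,
\]
where $F,G,F',G'$ are polynomial in $t$. Let $\Sigma_{\rm I}(t)$ be the solution space for $(\xi_i,\eta_i)=(1,\phi_i(t))$. Let $\Sigma_{\rm II}(t)$ be the solution space for $(\xi_i,\eta_i)=(\phi_i(t),1)$. By Step 1, both have dimension $\delta$ for all $t$ near $t_0$, including $t_0$.

The projection $(v',v'')\mapsto v'$ maps $\Sigma_{\rm I}(t_0)$ into $\ker F(t_0)$, with kernel $\ker F'(t_0)$. We claim that it is onto. Let $v'\in\ker F(t_0)$. Then $(v',0)\in\Sigma_{\rm II}(t_0)$. The dimension of $\Sigma_{\rm II}(t)$ is constant near $t_0$, so this vector extends to a holomorphic family $(v'(t),v''(t))\in\Sigma_{\rm II}(t)$. Since $v''(t_0)=0$ and $\phi_i$ has a simple zero at $t_0$, the family $(v'(t),v''(t)/\phi_i(t))$ is holomorphic. It lies in $\Sigma_{\rm I}(t)$, and its value at $t_0$ projects to $v'$. This proves the claim. Thus
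\[
\delta=\dim\ker F(t_0)+\dim\ker F'(t_0).
\]

{\it Step 3: the two kernels.} The first kernel is a space $\Sigma_{i-1}(M';b+n+1-i;\xi,\eta)$ with products $\phi_k(t_0)$. The second is a space $\Sigma_{n-i}(M';b-i;\xi,\eta)$ with products $\phi_{i+k}(t_0)$. We have
\[
\phi_k(t_0)=\{k\}\{n+1-k\}\{k-i\}\big(\sigma_+q^{g_k}-\sigma_-q^{-g_k}\big),\qquad g_k=2b-\ell+n+1-i-k .
\]
Factoring (\ref{prod}) in the same way, we see that the two kernels have the same dimensions as
\[
Z\big(M'[i-1,\,q^{2b-2\ell-i-2}\sigma];\,b+n+1-i\big),\qquad Z\big(M'[n-i,\,q^{i-2b-n-3}\bar\sigma];\,b-i\big).
\]
The added strings, when nonempty, have tops $q^{2b-2\ell-4}\sigma$ and $q^{-2b-4}\bar\sigma$. So both modules are simple, and they have smaller diameter than $M$. Also $b+n+1-i$ and $b-i$ lie in $[-1,\ell+1]$. The result now follows from the induction hypothesis and the polynomial identity
\[
\chi_n\chi_b=\chi_{i-1}\chi_{b+n+1-i}+\chi_{n-i}\chi_{b-i}.\qedhere
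\]
\end{proof}

\section{The Verlinde formula and an uncertainty principle}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $d=0$ is trivial, so let $d\ge1$. If $\max d_k>\ell+1$, enlarge the two intervals until the level is $\max d_k-1$. The formula at that level says that the larger space is zero. So we may assume $d_k\le\ell+1$ for all $k$. By Lemma~\ref{sym} we may also assume that the labels lie in $[0,\ell]$, and we may pass freely to relatives.

If one of the points $\sigma,\tau$ is zero, we make it $\tau$. Otherwise we choose one of $\sigma,\bar\sigma,\tau,\bar\tau$ with none of the others above it, and make it $\bar\tau$. In either case we can also arrange $\sigma_-\ne0$. Let $a,n,b$ be the labels. Proposition~\ref{reduce} gives a simple module $\tilde M$ of type $\sigma$, with lengths $d_1,\ldots,d_N,n$, such that $\dim Y=\dim Z(\tilde M;b)$.

The point $\sigma$ may still be special, so we repeat the argument with the roles of the points exchanged. By Proposition~\ref{IT}(iv), $\tilde M$ is the split module of a tridiagonal system $\tilde\Phi$ with points $\sigma,\tau'$. We choose $\tau'\neq0$ so that the orbits of $\tau'$ and $\bar\tau'$ differ from each other and from those of $\sigma,\bar\sigma$. The system $\tilde\Phi$ has diameter $d+n$. Its space $\tilde Y=Y(s,j+n;r,s)$ has level $\ell$ and labels $a,0,b$. By Proposition~\ref{absorb} we have $\tilde Y\cong Z(\tilde M;b)$.

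Pass to a relative of $\tilde\Phi$ whose first point is $\tau'$ or $\bar\tau'$, whose second point is $\sigma$ or $\bar\sigma$, and which satisfies the hypotheses of Proposition~\ref{reduce}. This is possible because one of $\sigma,\bar\sigma$ does not lie below the other. Proposition~\ref{reduce} now yields a simple module to which Proposition~\ref{fusion} applies. Hence Theorem~\ref{main} holds for $\tilde Y$, by Lemma~\ref{sym}. Therefore
\[
\dim Y=\dim\tilde Y=\mathcal N_\ell(d_1,\ldots,d_N,n,a,0,b)=\mathcal N_\ell(d_1,\ldots,d_N,a,n,b).\qedhere
\]
\end{proof}

\begin{cor}\label{unc}
Assume $d\ge1$. If a nonzero vector lies in both $V_i+\cdots+V_j$ and $V_r^*+\cdots+V^*_s$, then
\[
(j-i)+(s-r)\ge\max(d_1,\ldots,d_N).
\]
For every $\Phi$, equality is attained by some eigenvector of $A$.
\end{cor}
\begin{proof}
The inequality is immediate from Theorem~\ref{main}. Take $\ell=d_1=\max d_k$. The product $\chi_{d_2}\cdots\chi_{d_N}$ in the fusion ring contains some $\chi_\mu$, and necessarily $\mu\le d-\ell$ and $\mu\equiv d-\ell\pmod 2$. Put $b=\ell-\mu$, $i=j=s=(b+d)/2$ and $r=s-\ell$. Then $0\le r\le s\le d$, and $\dim Y=\mathcal N_\ell(d_1,\ldots,d_N,b)>0$.
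\end{proof}

\begin{cor}
Suppose $\rho_i=\binom di$ for all $i$. Then $\dim Y(i,j;r,s)$ is the number of walks with $d$ steps $\pm1$ that start at $j-i$, stay in $[0,\ell]$, and end at some $\mu$ with $|i+j-d|\le\mu\le\ell-|r+s-d|$.
\end{cor}
\begin{proof}
Here every $d_k=1$. Expand $\chi_{s-i}\chi_{j+s-d}$ in the fusion ring and apply Theorem~\ref{main}.
\end{proof}

\section{The maps that are tridiagonal for both $A$ and $A^*$}

For a tridiagonal system let $\mathcal X$ be the space of $X\in{\rm End}(V)$ such that
\[
XV_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad XV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}\qquad(0\le i\le d).
\]
For a Leonard pair with $d\ge2$, Nomura and Terwilliger \cite{NT} showed that $\mathcal X$ has the basis $I,A,A^*,AA^*,A^*A$. Huang \cite{Hua} classified the Leonard triples of QRacah type by searching this space for the third member. In this section we compute $\dim\mathcal X$ for every shape, by applying Theorem~\ref{main} to ${\rm End}(V)$.

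Let $\mathcal U$ be the quantum loop algebra of $\mathfrak{sl}_2$, with Chevalley generators $E_i,F_i,K_i^{\pm1}$ $(i=0,1)$ and $K_0K_1=1$. We use the coproduct with $\Delta(J)=J\otimes1+K_i\otimes J$ for $J\in\{E_i,F_iK_i\}$. Let $W_n(c)$ be the evaluation module of dimension $n+1$, on which $E_0=cF_1$ and $F_0=c^{-1}E_1$. Fix nonzero $\alpha,\beta$ such that $\alpha^2,\beta^2$ are not powers of $q$. Put
\[
J_i=\{1\}(E_i-q^{-1}F_iK_i),\qquad A=J_0+(\alpha+\alpha^{-1})K_0,\qquad A^*=J_1+(\beta+\beta^{-1})K_1 .
\]
Write $\vartheta_h=\alpha q^h+\alpha^{-1}q^{-h}$. We recall three facts about tensor products of evaluation modules.
\begin{enumerate}
\item[(a)] $A$ is diagonalizable, and the multiplicity of $\vartheta_h$ is that of the weight $h$ \cite{Koo}. The same holds for $A^*$, with $\beta$ in place of $\alpha$.
\item[(b)] $A,A^*$ satisfy the $q$-Dolan--Grady relations \cite{BB}. So each acts tridiagonally on the eigenspaces of the other.
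\item[(c)] An irreducible $\mathcal U$-module stays irreducible under $A,A^*$ after a generic common rescaling of its evaluation parameters \cite[Section 6]{AV}.
\end{enumerate}

\begin{thm}\label{X}
Let $V=W_{d_1}(c_1)\otimes\cdots\otimes W_{d_N}(c_N)$ with $N\ge1$ and all $d_k\ge1$. Suppose that $\nu_1$ of the $d_k$ equal $1$, and put $\nu_2=N-\nu_1$. For $(c_1,\ldots,c_N)$ in a nonempty Zariski open set, $(A,A^*)$ is a tridiagonal pair of QRacah type with lengths $d_1,\ldots,d_N$, and
\[
\dim\mathcal X=\begin{cases}3^{\nu_1-1}\,4^{\nu_2+1}&\text{if }\nu_1\ge1,\\[2pt] (4^{\nu_2+1}-1)/3&\text{if }\nu_1=0.\end{cases}
\]
\end{thm}
\begin{proof}
The first assertion follows from (a)--(c). Make $H={\rm End}(V)$ a $\mathcal U$-module by
\[
K_i*X=K_iXK_i^{-1},\qquad J*X=(JX-XK_iJK_i^{-1})K_i^{-1}\qquad(J\in\{E_i,F_iK_i\}).
\]
Thus $H=(V')^\vee\otimes V$. Here $V'$ is $V$ with each $c_k$ replaced by $q^4c_k$, and $\vee$ is the dual defined by the inverse antipode. A direct computation gives $W_n(c)^\vee\cong W_n(q^2c)$.

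{\it Step 1: $\mathcal X$ as a space $Y$.} Put $A_k=J_0+\vartheta_kK_0$, so that $A_0=A$. Let $\kappa$ act on the $K_0$-weight $h$ as $q^{-h/2}$, for a fixed square root of $q$. Expanding with the relations of $U_q(\mathfrak{sl}_2)$ gives
\[
A_{k\pm1}^2\kappa-[2]A_{k\pm1}\kappa A_k+\kappa A_k^2+\{1\}^2\kappa=0 .
\]
So $\kappa$ maps the $\vartheta_h$-eigenspace of $A_k$ into the sum of the $\vartheta_{h-1}$- and $\vartheta_{h+1}$-eigenspaces of $A_{k\pm1}$. Hence for $k\in\{-2,0,2\}$, the map $K_0^{-1}=\kappa^2$ sends the $\vartheta_h$-eigenspace of $A$ into the sum of the eigenspaces of $A_k$ for $\vartheta_{h-2},\vartheta_h,\vartheta_{h+2}$.

Now $A*X=\vartheta_kX$ if and only if $A(XK_0)=(XK_0)A_k$. For $k\in\{-2,0,2\}$ it follows that $X=(XK_0)K_0^{-1}$ is tridiagonal on the eigenspaces of $A$. By (a), these three eigenspaces of $A$ on $H$ have total dimension $\sum_{|i-j|\le1}\rho_i\rho_j$. So their sum is the space of all such tridiagonal maps. The same argument applies to $A^*$.

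For a subquotient $H'$ of $H$, let $Y(H')$ be the intersection of the sums of the three middle eigenspaces of $A$ and of $A^*$. We have shown that $\mathcal X=Y(H)$. The functor $Y$ is left exact, being the common kernel of a polynomial in $A$ and a polynomial in $A^*$.

{\it Step 2: the composition factors of $H$.} For generic $c_k$, tensor factors with different $k$ can be interchanged \cite[Section 4]{CP}. So $H\cong\bigotimes_kH_k$, where $H_k=W_{d_k}(q^6c_k)\otimes W_{d_k}(c_k)$.

By \cite[Section 4]{CP}, $H_k$ is irreducible if $d_k\le2$. If $d_k\ge3$, it has two composition factors, of the forms $W_2\otimes W_2$ and $W_{d_k+3}\otimes W_{d_k-3}$. By the same reference, whether the smaller factor is a submodule depends only on the sign of the exponent in the ratio of the two parameters. The module $W_n(q^2c)\otimes W_n(c)=W_n(c)^\vee\otimes W_n(c)$ has a trivial submodule. So $W_2\otimes W_2$ is a submodule of $H_k$.

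Put $n_k=\min(d_k,2)$. Then $H$ has an irreducible submodule $H^0$ of the form $\bigotimes_k(W_{n_k}\otimes W_{n_k})$. Every other composition factor has a tensor factor $W_n$ with $n\ge6$.

{\it Step 3: the count.} For generic $c_k$, each composition factor $H'$ carries a tridiagonal pair, by (a)--(c). Its lengths are the positive $n$ for which $W_n$ occurs as a tensor factor. The space $Y(H')$ has level $4$ and labels $2,2,2$. By Theorem~\ref{main}, $Y(H')=0$ for every factor other than $H^0$. Hence
\[
\dim\mathcal X=\dim Y(H^0)=\mathcal N_4(n_1,n_1,\ldots,n_N,n_N,2,2,2).
\]
In (\ref{ver}) with $\ell=4$ the five terms have weights $\frac1{12},\frac14,\frac13,\frac14,\frac1{12}$. The corresponding values of $\chi_1^2$ are $3,1,0,1,3$, and those of $\chi_2$ are $2,0,-1,0,2$. The sum is $\frac43\,3^{\nu_1}4^{\nu_2}$, less $\frac13$ when $\nu_1=0$.
\end{proof}

For $N=1$ and $d\ge2$ this gives $5$, in agreement with \cite{NT}. For the binomial shape it gives $4\cdot3^{d-1}$.

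\section{Comments}

Let a $Q$-polynomial distance-regular graph have base $q$, and fix a vertex. Each irreducible module of the subconstituent algebra carries a tridiagonal pair \cite[Example 1.4]{ITT}. Consider the functions that are supported on an interval of distances from the vertex, and have their spectrum in an interval of the $Q$-polynomial ordering. Theorem~\ref{main} expresses the dimension of this space as a sum of fusion numbers, one for each irreducible summand. Only the endpoints and shapes of the summands enter, and they need not be thin.

Three matters are left open. Our proof needs $q$ to have infinite order, so we make no claim for roots of unity. Theorem~\ref{X}, unlike Theorem~\ref{main}, is proved only for generic parameters. Finally, we do not classify the triples of maps in which any two form a tridiagonal pair. Theorem~\ref{X} shows that the space containing the third member grows exponentially with $N$, so the argument of \cite{Hua} does not carry over as it stands.

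\begin{thebibliography}{99}
\bibitem{AV} A. Appel and B. Vlaar, Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras, arXiv:2203.16503.
\bibitem{BB} P. Baseilhac and S. Belliard, Generalized $q$-Onsager algebras and boundary affine Toda field theories, Lett. Math. Phys. 93 (2010) 213--228.
\bibitem{BC} S. Bockting-Conrad, Two commuting operators associated with a tridiagonal pair, Linear Algebra Appl. 437 (2012) 242--270.
\bibitem{CT} A.-M. Castravet and J. Tevelev, Hilbert's 14th problem and Cox rings, Compos. Math. 142 (2006) 1479--1498.
\bibitem{CP} V. Chari and A. Pressley, Quantum affine algebras, Comm. Math. Phys. 142 (1991) 261--283.
\bibitem{Che} I. Cherednik, Quantum Knizhnik--Zamolodchikov equations and affine root systems, Comm. Math. Phys. 150 (1992) 109--136.
\bibitem{FR} I. Frenkel and N. Reshetikhin, Quantum affine algebras and holonomic difference equations, Comm. Math. Phys. 146 (1992) 1--60.
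\bibitem{Hua} H.-W. Huang, The classification of Leonard triples of QRacah type, Linear Algebra Appl. 436 (2012) 1442--1472.
\bibitem{ITT} T. Ito, K. Tanabe and P. Terwilliger, Some algebra related to $P$- and $Q$-polynomial association schemes, in: Codes and Association Schemes, DIMACS Ser. 56, Amer. Math. Soc., 2001, 167--192.
\bibitem{IT} T. Ito and P. Terwilliger, The augmented tridiagonal algebra, Kyushu J. Math. 64 (2010) 81--144; arXiv:0904.2889.
\bibitem{ITD} T. Ito and P. Terwilliger, The Drinfel'd polynomial of a tridiagonal pair, arXiv:0805.1465.
\bibitem{Koo} T. H. Koornwinder, Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group, SIAM J. Math. Anal. 24 (1993) 795--813.
\bibitem{MV} E. Mukhin and A. Varchenko, Quantization of the space of conformal blocks, arXiv:q-alg/9710039.
\bibitem{Nom} K. Nomura, A refinement of the split decomposition of a tridiagonal pair, Linear Algebra Appl. 403 (2005) 1--23.
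\bibitem{NT} K. Nomura and P. Terwilliger, Linear transformations that are tridiagonal with respect to both eigenbases of a Leonard pair, Linear Algebra Appl. 420 (2007) 198--207.
\bibitem{SX} B. Sturmfels and Z. Xu, Sagbi bases of Cox--Nagata rings, J. Eur. Math. Soc. 12 (2010) 429--459.
\bibitem{Ver} E. Verlinde, Fusion rules and modular transformations in 2D conformal field theory, Nuclear Phys. B 300 (1988) 360--376.
\end{thebibliography}

\end{document}
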